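\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{The growth of Kapranov rank at fixed tropical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over any infinite field the largest Kapranov rank of an $n\times n$ matrix of tropical rank at most $r$, $r\ge3$, lies between $\frac38n^{1-4/(r+2)}$ and $4n^{1-1/(80r\ln^2r)}$. We prove that the least tropical rank which allows Kapranov rank $\alpha n$, for fixed $0<\alpha<1$, is $(\ln n)^{1+o(1)}$. For $(0,1)$-matrices of tropical rank 3 the largest Kapranov rank has order exactly $\sqrt n$. This sharpens theorems of Kim and Roush and of Shitov.
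\end{abstract}

\maketitle

\section{Introduction}

Tropical matrices are matrices with the operations $\min(a,b)$ and $a+b$. They record the orders of vanishing of matrices of power series, and one would like to know how much information about rank is kept in such a record. Develin, Santos, and Sturmfels \cite{DSS} made this question precise by means of the following notions. All our tropical matrices have finite real entries.

\begin{definition}
A real $k\times k$ matrix $(b_{ij})$ is nonsingular if exactly one permutation $\pi$ minimizes $\sum_i b_{i\pi(i)}$. The tropical rank of a real matrix is the greatest size of a nonsingular square submatrix.
\end{definition}

Let $F$ be a field, and let $K$ be the field of power series in $t$ over $F$ with well-ordered sets of real exponents. The order of a nonzero series is its least exponent.

\begin{definition}
A lift of a real matrix $A=(a_{ij})$ is a matrix over $K$ whose $(i,j)$ entry has order $a_{ij}$. The Kapranov rank of $A$ over $F$ is the least rank of a lift. We write $\kappa_F(n,r)$ for the largest Kapranov rank of an $n\times n$ matrix of tropical rank at most $r$.
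\end{definition}

Tropical rank never exceeds Kapranov rank, and over an infinite field the two agree when the tropical rank is at most 2; see \cite{DSS}. So we always take $r\ge3$. Kim and Roush proved the following, using weighted incidence matrices of projective planes.

\begin{theorem}\cite{KR}.
Kapranov rank is unbounded on the matrices of tropical rank $3$.
\end{theorem}

Their $n\times n$ examples give the lower bound $(\frac12-o(1))\sqrt n$. Shitov obtained nearly full Kapranov rank by letting the tropical rank grow.

\begin{theorem}\label{shitov}\cite{Sh}.
For $n>1000$ and $0<\alpha<0.1$ some $n\times n$ matrix has tropical rank at most $4\alpha^{-2}\sqrt n\ln n$ and Kapranov rank at least $(1-\alpha)n$.
\end{theorem}

In the other direction, over an infinite field a matrix with $r+1$ columns and tropical rank at most $r$ has Kapranov rank at most $r$ \cite{DSS}. Grouping the columns then bounds $\kappa_F(n,r)$ by about $rn/(r+1)$. We know of no earlier upper bound which is $o(n)$, even for $r=3$.

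Here we prove that for every infinite field $F$
\begin{equation}\label{main}
\tfrac38\,n^{1-\frac4{r+2}}\ \le\ \kappa_F(n,r)\ \le\ 4\,n^{1-\frac1{80r\ln^2r}} .
\end{equation}
Thus the exponent of growth is less than 1 for each $r$, and its distance from 1 is $1/r$ up to a factor $O(\ln^2r)$. We also remove the factor $\sqrt n$ from Theorem \ref{shitov}, and show that for fixed $\alpha$ what remains is best possible up to a factor $O((\ln\ln n)^2)$.

The lower bounds, in Section 2, refine the methods of \cite{KR} and \cite{Sh}. The upper bound, in Section 3, is the main part of the paper. Section 4 treats $(0,1)$-matrices, for which the factor $\ln^2r$ is not needed.

\section{Kapranov rank of matrices without large positive rectangles}

Call a set $E$ of positions in a matrix $s$-free if it does not contain all the positions of any $s\times s$ submatrix. The case $s=2$ of the next result is in \cite{KR}, as is the use of an acyclic graph of zeros. Shitov \cite{Sh} also starts from random $s$-free sets, but places them inside a block construction.

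\begin{proposition}\label{free}
If $A$ is nonnegative and the positions of its positive entries form an $s$-free set, then $A$ has tropical rank at most $2s-1$.
\end{proposition}

\begin{proof}
Let $(b_{ij})$ be a nonsingular $k\times k$ submatrix, with its columns ordered so that the identity is the minimizing permutation. Draw an arc from $i$ to $j$ when $i\ne j$ and $b_{ij}=0$. A directed cycle, with all other indices left fixed, would be a second permutation whose sum is no larger. So there is none, and we can reorder rows and columns simultaneously to make every entry above the diagonal positive. If $k\ge2s$, the upper right $s\times s$ corner is then positive, a contradiction.
\end{proof}

The following is the dimension count of \cite{KR}, in the form given in \cite{Sh}.

\begin{lemma}\label{count}
Let $A$ be $n\times n$ of Kapranov rank $k$. If its entries in a set $E$ of positions are linearly independent over $\mathbb Q$, then $|E|\le n^2-(n-k)^2$.
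\end{lemma}

\begin{proof}
Take a lift of rank $k$. Different monomials in its entries at $E$ have different orders, so these entries are algebraically independent over $F$. On the other hand, all entries are rational functions of the $n^2-(n-k)^2$ entries which share a row or a column with a fixed invertible $k\times k$ submatrix.
\end{proof}

\begin{theorem}\label{lower}
For every field $F$ and all $r\ge3$ we have $\kappa_F(n,r)\ge\frac38n^{1-4/(r+2)}$. If $n\ge3$, then also
$$\kappa_F(n,r)\ge\Bigl(1-\sqrt{5\ln n/r}\Bigr)n .$$
In particular, for $0<\alpha<1$, tropical rank at most $\lceil5\alpha^{-2}\ln n\rceil$ allows Kapranov rank at least $(1-\alpha)n$.
\end{theorem}

\begin{proof}
Put $s=\lceil r/2\rceil\ge2$ and $\rho=n^{-2/(s+1)}$. We use the standard deletion argument. Select each position independently with probability $\rho$, and delete one position from each fully selected $s\times s$ submatrix. The expected number of these submatrices is at most $n^{2s}\rho^{s^2}/(s!)^2=\rho n^2/(s!)^2$. Hence there is an $s$-free set $E$ with
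\begin{equation}\label{size}
|E|\ge\bigl(1-(s!)^{-2}\bigr)\rho n^2\ge\tfrac34n^{2-4/(r+2)} .
\end{equation}
Fill $E$ with positive numbers linearly independent over $\mathbb Q$, and the other positions with zeros. By Proposition \ref{free} the tropical rank is at most $2s-1\le r$. By Lemma \ref{count} the Kapranov rank $k$ is at least $|E|/(2n)$, which is the first bound. For $n\ge3$ the same lemma gives
$$\Bigl(1-\frac kn\Bigr)^2\le1-\frac{|E|}{n^2}\le\frac1{(s!)^2}+\frac{2\ln n}{s+1}\le\frac{1+4\ln n}r\le\frac{5\ln n}r,$$
which is the second.
\end{proof}

For small $r$ explicit sets do better. The adjacency matrices of Brown's graphs \cite{Br} give $3$-free sets of size $(1-o(1))n^{5/3}$, so that $\kappa_F(n,5)\ge(\frac12-o(1))n^{2/3}$.

\section{Lifts of sublinear rank}

In this section $F$ is infinite, and $A$ is a real matrix of tropical rank at most $r$, with column set $J=\{1,\dots,n\}$ and any finite number of rows $a_i$. We regard vectors as functions on the columns. A translate of a vector is obtained by adding a constant. Let $P$ be the set of all coordinatewise minima of finitely many translates of rows.

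We shall partition the columns repeatedly, and then build a lift from the finest partition upward, saving a fixed fraction of the dimension at each level. The hypothesis on tropical rank enters only through the next lemma.

\begin{lemma}\label{tri}
Let $x^1,\dots,x^k\in P$ and $j_1,\dots,j_k\in J$. Suppose $x^a(j_b)\ge x^b(j_b)$ for all $a,b$, with strict inequality when $a<b$. Then $k\le r$.
\end{lemma}

\begin{proof}
Adding $a\delta$ to $x^a$, for a small $\delta>0$, makes the inequality strict for all $a\ne b$. It stays strict if we replace each $x^a$ by a translated row which is at least $x^a$ everywhere and equals it at $j_a$. Now every column of $(x^a(j_b))$ has its minimum only on the diagonal, so this matrix is nonsingular. In particular it involves $k$ distinct rows and $k$ distinct columns of $A$. Translating rows does not affect nonsingularity.
\end{proof}

Eigenvectors of min-max maps were applied to tropical rank by Akian, Gaubert, and Guterman \cite{AGG}. We use a map of the same kind.

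\begin{proposition}\label{center}
For every nonempty $S\subseteq J$ there are $g\in P$ and translates $x^i$ of the rows $a_i$ such that, for each $i$, we have $x^i\ge g$, with equality in at least $|S|/r$ columns of $S$.
\end{proposition}

\begin{proof}
Let $q=\lceil|S|/r\rceil$. For $v\in\mathbb R^S$ let $\tau_i(v)$ be the $q$th smallest, counting multiplicities, of the numbers $a_{ij}-v(j)$, $j\in S$. Define $Tv\in\mathbb R^S$ by
$$(Tv)(j)=\min_i\bigl(a_{ij}-\tau_i(v)\bigr).$$
Fix $j_0\in S$. The continuous map $v\mapsto Tv-(Tv)(j_0)$ takes its values in $[-M,M]^S$, where $M$ is the largest difference of two entries of $A$. By Brouwer's fixed point theorem, $Tv=v+\lambda$ for some $v$ and some constant $\lambda$.

Put $x^i=a_i-\tau_i(v)$ and $g=\min_ix^i$. Each set $U_i=\{j\in S:x^i(j)<v(j)\}$ has at most $q-1<|S|/r$ elements. If $\lambda<0$, these sets cover $S$. A minimal subcover then has more than $r$ members, each containing a column which is in no other member. This contradicts Lemma \ref{tri}. So $\lambda\ge0$, and $v\le g\le x^i$ on $S$. But $x^i\le v$ in at least $q$ columns of $S$, by the definition of $\tau_i$.
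\end{proof}

For each nonempty $S$ fix such a choice of $g$ and the $x^i$, and let $\cZ(S)$ be the family of sets $\{j\in S:x^i(j)>g(j)\}$. Thus
\begin{equation}\label{miss}
|S\setminus Z|\ge|S|/r\qquad\text{for all }Z\in\cZ(S).
\end{equation}

Say that a subspace $L\subseteq K^S$ carries $A$ if for every $i$ it contains a vector whose coordinates have the orders $a_{ij}$, $j\in S$. This is unaffected by translating rows. The Kapranov rank is the least dimension of a subspace of $K^J$ which carries $A$. If subspaces on disjoint sets of columns carry $A$, so does their direct sum. We lower dimensions by generic hyperplane sections, as is done for stable intersections of tropical linear spaces \cite{Sp}.

\begin{proposition}\label{cut}
Let $g\in\mathbb R^S$, let the $x^i$ be translates of the rows with $x^i\ge g$ on $S$, and put $Z_i=\{j\in S:x^i(j)>g(j)\}$. Suppose $L\subseteq K^S$ carries $A$, and its projection to each $K^{Z_i}$ has dimension at most $k$. Then some subspace of $L$ of dimension at most $k+1$ carries $A$.
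\end{proposition}

\begin{proof}
Multiplying coordinate $j$ by $t^{-g(j)}$, we may assume $g=0$. We may take $k$ to be an integer, and it is enough to find a proper subspace carrying $A$ when $\dim L\ge k+2$. Call a vector integral if it involves no negative powers of $t$, and let a bar denote its vector of constant terms.

For each $i$ choose $f\in L$ with orders $x^i(j)$. The vectors of $L$ vanishing on $Z_i$ form a space of dimension at least 2. Take a nonzero $u$ in it and divide by a coordinate of least order, so that $u$ is integral and some $u_p=1$. Take a nonzero $w$ in the same space with $w_p=0$, and normalize it likewise. Then $\bar u,\bar w$ are independent over $F$. Since $F$ is infinite, there is a single $c\in F^S$ such that, for the vectors $u,w$ belonging to every $i$,
$$c\cdot\bar u\ne0,\qquad c\cdot(\bar u_j\bar w-\bar w_j\bar u)\ne0\quad\text{whenever }(\bar u_j,\bar w_j)\ne(0,0).$$
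The subspace $L'=\{y\in L:c\cdot y=0\}$ is proper, as it omits $u$. For $\xi\in F$ the vector
$$f'=f-\frac{c\cdot f}{c\cdot u}\,u+\xi\bigl((c\cdot w)u-(c\cdot u)w\bigr)$$
is integral, lies in $L'$, and agrees with $f$ on $Z_i$. Let $j\in S\setminus Z_i$. If $\bar u_j=\bar w_j=0$, the constant term of $f'_j$ is $\bar f_j\ne0$. Otherwise it is a nonconstant affine function of $\xi$. So for all but finitely many $\xi$, the vector $f'$ has the orders $x^i(j)$ throughout $S$.
\end{proof}

To use this repeatedly we need partitions in which the members of each $\cZ(S)$ are nearly unions of parts. The following quantity controls the cost of arranging that.

\begin{definition}
Let $\cF$ be a family of subsets of $J$ and let $\emptyset\ne X\subseteq J$. The height $h(\cF,X)$ is the largest $k$ for which there are $j_1,\dots,j_k\in X$ and $Z_1,\dots,Z_{k-1}\in\cF$ with $j_a\notin Z_a$, and $j_b\in Z_a$ whenever $a<b$.
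\end{definition}

Height is at least 1, and does not increase when $\cF$ or $X$ is made smaller. Moreover
\begin{gather}
h(\cF,X\cap Z)\le h(\cF,X)-1\quad\text{if }Z\in\cF,\ \emptyset\ne X\cap Z\ne X,\label{drop}\\
h(\cF\cup\cG,X)\le h(\cF,X)+h(\cG,X)-1.\label{union}
\end{gather}
For \eqref{drop}, put $Z$ and a column of $X\setminus Z$ in front of sequences for $X\cap Z$. For \eqref{union}, divide the pairs $(j_a,Z_a)$ between the two families and append $j_k$ to both subsequences.

\begin{definition}
The family $\cF$ is based at $g\in P$ on $X$ if for each $Z\in\cF$ there is $x\in P$ with $x\ge g$ on $X$ and $Z\cap X=\{j\in X:x(j)>g(j)\}$. A list on $X$ is a sequence of families $\cF_1,\dots,\cF_p$, each based at some vector on $X$. We attach to it the numbers
$$H=\sum_{k=1}^ph(\cF_k,X),\qquad\Pi=\prod_{k=1}^p2h(\cF_k,X).$$
\end{definition}

A family based at $g$ is based at every translate of $g$. A list on $X$ is also a list on each nonempty subset of $X$, with no larger $H$ or $\Pi$. Always $p\le H$. The single family $\cZ(S)$ is a list on $S$.

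\begin{lemma}\label{sectors}
Let $\cF_k$ be based at $g_k$ on $X$ for $1\le k\le p$, and suppose the sets
$$X_k=\{j\in X:g_k(j)<g_l(j)\text{ for all }l\ne k\}$$
are nonempty. Then $\sum_kh(\cF_k,X_k)\le r$. In particular a single based family has height at most $r$ on $X$.
\end{lemma}

\begin{proof}
Put $g=\min_kg_k$. Fix $k$, and take columns $j_1,\dots,j_h\in X_k$ and sets $Z_1,\dots,Z_{h-1}$ realizing $h=h(\cF_k,X_k)$. Let $x^1,\dots,x^{h-1}\in P$ be vectors defining these sets, and let $x^h=g_k$. Each $x^a$ is at least $g$ on $X$ and equals $g$ at $j_a$. It exceeds $g$ at $j_b$ for $b>a$, and on all of $X_l$ for $l\ne k$. Concatenate these sequences over $k$ and apply Lemma \ref{tri}.
\end{proof}

\begin{lemma}\label{reduce}
Suppose a list of $p$ families on $X$ has $H>2r$. Then there are a subset $X'\subseteq X$ with $|X'|\ge|X|/(2p^2)$ and a list of at most $p$ families on $X'$, with the same union, whose value of $\Pi$ is at most half the original one.
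\end{lemma}

\begin{proof}
Let $\cF_k$ be based at $g_k$, and write $h_k=h(\cF_k,X)$. The function
$$\sum_{j\in X}\min_k\bigl(g_k(j)+\lambda_k\bigr)-\frac{|X|}p\sum_k\lambda_k$$
of $\lambda\in\mathbb R^p$ is a minimum of finitely many affine functions. It is bounded above, since a minimum is at most a mean. So it attains a maximum, which we may assume is at $\lambda=0$ after translating the $g_k$. Lowering $\lambda_k$ slightly does not increase the function. Hence $g_k=\min_lg_l$ in at least $|X|/p$ columns of $X$, for each $k$.

Suppose that for some $k\ne l$ we have $g_k=g_l$ on a set $X'\subseteq X$ of size at least $|X|/(2p^2)$. Then $\cF_k\cup\cF_l$ is based at $g_k$ on $X'$, and we replace the two families by their union. By \eqref{union} its height is at most $h_k+h_l-1\le h_kh_l$. So the factor $4h_kh_l$ of $\Pi$ becomes at most $2h_kh_l$.

Otherwise each set $X_k$ of Lemma \ref{sectors} has size at least $|X|/p-(p-1)|X|/(2p^2)\ge|X|/(2p)$. That lemma gives $\sum_kh(\cF_k,X_k)\le r<H/2$. So $h(\cF_k,X_k)<h_k/2$ for some $k$, and we take $X'=X_k$ with the same families.
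\end{proof}

Now set
$$\beta=\frac{2(1+\ln r)}r,\qquad\gamma=3\log_2(2r),\qquad B=(2r)^\gamma e^{2\beta r}.$$
The partitions below play a role like that of partition trees in range searching \cite{CW}, and shrinking a set until a height stops falling is familiar from stable regularity \cite{MS}. Here there is the added difficulty that every part $S$ brings a new family $\cZ(S)$, which all finer partitions must respect.

\begin{proposition}\label{tree}
There are partitions $\cP_0=\{J\},\cP_1,\cP_2,\dots$ of $J$, each refining the preceding one, with the following properties.
\begin{enumerate}
\item[(a)] If $S\in\cP_\nu$, $Z\in\cZ(S)$, and $S'\in\cP_{\nu+l}$ lies in $S$, where $l\ge1$, then $S'\subseteq Z$ or $|S'\cap Z|\le e^{-\beta l}|S'|$.
\item[(b)] $\cP_\nu$ has at most $(4B)^{\nu/2}\sqrt n$ parts.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts at different levels are treated as different objects, even if they are equal as sets. For $S\in\cP_\nu$, let $J=S_0\supseteq\dots\supseteq S_\nu=S$ be the parts containing it, and put $\cG_\mu=\cZ(S_0)\cup\dots\cup\cZ(S_\mu)$. Along with $S$ we construct a list on $S$ which has union $\cG_{\nu-1}$ and has $H\le2r$. With $\Pi$ taken from this list, define
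$$\Phi(S)=\Pi^\gamma\exp\Bigl(\beta\sum_{\mu=0}^{\nu-1}h(\cG_\mu,S)\Bigr)\ge1 .$$
At level 0 the list is empty and $\Phi(J)=1$.

Let $S\in\cP_\nu$ be given. We claim that every nonempty $R\subseteq S$ contains a nonempty set $S'$, with a list, which meets the requirements on a part of level $\nu+1$, including (a), and satisfies
\begin{equation}\label{step}
\frac{|S'|}{\Phi(S')}\ge\frac{|R|}{B\,\Phi(S)} .
\end{equation}

Start with $X=R$, and append $\cZ(S)$ to the list of $S$. By Lemma \ref{sectors} this multiplies $\Pi$ by at most $2r$, and there are now $p\le2r+1$ families. Apply Lemma \ref{reduce}, replacing $X$ by $X'$, as long as $H>2r$. This stops because $\Pi\ge1$. Since $2p^2\le(2r)^3=2^\gamma$, no application decreases $|X|/\Pi^\gamma$. At the end $h(\cG_\nu,X)\le H\le2r$ by \eqref{union}, and $h(\cG_\mu,X)\le h(\cG_\mu,S)$ for $\mu<\nu$. Therefore
$$Q=|X|\,\Pi^{-\gamma}\exp\Bigl(-\beta\sum_{\mu=0}^{\nu}h(\cG_\mu,X)\Bigr)$$
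is at least the right side of \eqref{step}.

Next suppose there are $\mu\le\nu$ and $Z\in\cZ(S_\mu)$ with
$$X\not\subseteq Z,\qquad|X\cap Z|>e^{-\beta(\nu+1-\mu)}|X|.$$
Replace $X$ by $X\cap Z$. The set $Z$ belongs to each of the $\nu+1-\mu$ families $\cG_\mu,\dots,\cG_\nu$, so by \eqref{drop} each of their heights falls by at least 1. The other heights, and $H$ and $\Pi$, do not increase. Hence $Q$ does not decrease. Repeat this until no such $\mu,Z$ remain, and take the final $X$ as $S'$. Then $Q=|S'|/\Phi(S')$, and the claim is proved.

We partition $S$ by using the claim first with $R=S$, then with $R$ the set of columns left over, and so on. By \eqref{step}, at each use
$$\sqrt{|S'|\Phi(S')}\le\sqrt{B\Phi(S)}\,\frac{|S'|}{\sqrt{|R|}}\le2\sqrt{B\Phi(S)}\,\Bigl(\sqrt{|R|}-\sqrt{|R|-|S'|}\Bigr).$$
The right sides sum to $\sqrt{4B|S|\Phi(S)}$. By induction
$$\sum_{S\in\cP_\nu}\sqrt{|S|\Phi(S)}\le(4B)^{\nu/2}\sqrt n .$$
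Every term on the left is at least 1, which gives (b).
\end{proof}

\begin{theorem}\label{upper}
Let $r\ge3$. Over any infinite field, a real matrix with $n$ columns and tropical rank at most $r$ has Kapranov rank at most $4n^{1-1/(80r\ln^2r)}$, whatever its number of rows.
\end{theorem}

\begin{proof}
Put $\theta=e^{-1/(2r)}$, so that $1-\theta\le1/(2r)$. We have $\beta r>4$, hence $\theta^{-l}\le e^{\beta l/2}$. Using $2\sinh(y/2)\ge\max(y,y^3/24)$ for $y>0$, we get
\begin{equation}\label{series}
\sum_{l\ge1}\frac{\theta^{-l}}{e^{\beta l}-1}
\le\sum_{l\le r}\frac1{\beta l}+\sum_{l>r}\frac{24}{(\beta l)^3}
\le\frac r2+\frac{12r}{(\beta r)^3}\le r .
\end{equation}

Fix $D\ge0$ and take $\cP_0,\dots,\cP_D$ from Proposition \ref{tree}. For $S\in\cP_\nu$ let $N(S)$ be the total number of parts of levels $\nu,\dots,D$ lying in $S$. By downward induction on $\nu$ we construct subspaces $L(S)\subseteq K^S$ which carry $A$, satisfy
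\begin{equation}\label{dim}
\dim L(S)\le\theta^{D-\nu}|S|+N(S),
\end{equation}
and project into $L(S')$ for every part $S'\subseteq S$ of a later level. At level $D$ take $L(S)=K^S$.

Let $S\in\cP_\nu$ with $d=D-\nu\ge1$, and let $L$ be the direct sum of the $L(S')$ over the parts $S'\in\cP_{\nu+1}$ in $S$. It carries $A$, and all its subspaces have the required projections. Fix $Z\in\cZ(S)$ and put $u=|S\setminus Z|$. For $0\le l\le d$ let $z_l$ be the number of columns of $Z$ whose part in $\cP_{\nu+l}$ is not contained in $Z$. Then $z_0=|S|-u$. For $l\ge1$, such a part $S'$ has $(e^{\beta l}-1)|S'\cap Z|\le|S'\setminus Z|$ by (a). Summing over these parts,
\begin{equation}\label{left}
z_l\le\frac u{e^{\beta l}-1}.
\end{equation}

Assign each column of $Z$ to its earliest part, among levels $\nu+1,\dots,D$, which is contained in $Z$, if there is one. This writes $Z$ as a disjoint union of parts together with $z_d$ unassigned columns. The parts used at level $\nu+l$ contain $z_{l-1}-z_l$ columns in all. Apply \eqref{dim} to the parts used, and allow one dimension for each unassigned column. It follows that the projection of $L$ to $K^Z$ has dimension at most $N(S)-1+W$, where
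$$W=\sum_{l=1}^d\theta^{d-l}(z_{l-1}-z_l)+z_d=\theta^{d-1}\Bigl(z_0+(1-\theta)\sum_{l=1}^{d-1}\theta^{-l}z_l\Bigr).$$
By \eqref{left}, \eqref{series} and \eqref{miss},
$$W\le\theta^{d-1}\Bigl(|S|-\frac u2\Bigr)\le\theta^{d-1}\Bigl(1-\frac1{2r}\Bigr)|S|\le\theta^d|S| .$$
This holds for every $Z\in\cZ(S)$. So Proposition \ref{cut} gives a subspace $L(S)\subseteq L$ which carries $A$ and satisfies \eqref{dim}.

Finally choose $D=\lfloor\ln n/(2\ln(4B))\rfloor$. By (b), $N(J)\le2(4B)^{D/2}\sqrt n\le2n^{3/4}$. Hence
$$\dim L(J)\le e^{1/6}\,n^{1-1/(4r\ln(4B))}+2n^{3/4}.$$
Also
$$\ln(4B)=\ln4+\frac{3\ln^2(2r)}{\ln2}+4+4\ln r\le20\ln^2r,$$
because the ratio of the left side to $\ln^2r$ decreases in $r$ and is less than 20 at $r=3$. The stated bound follows.
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove \eqref{main}. Some hypothesis on the field is needed for the upper bound. The matrix with ones on the diagonal and zeros elsewhere has tropical rank at most 3 by Proposition \ref{free}. Over the field of two elements, the constant terms of any lift form the complementary $(0,1)$-matrix, whose rank is at least $n-1$.

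\begin{corollary}
Fix an infinite field and $0<\alpha<1$. For large $n$, the least tropical rank $r$ of an $n\times n$ matrix of Kapranov rank at least $\alpha n$ satisfies
$$c\,\frac{\ln n}{(\ln\ln n)^2}\le r\le C\ln n,$$
where $c,C>0$ depend only on $\alpha$.
\end{corollary}

\begin{proof}
The right inequality follows from Theorem \ref{lower}. By Theorem \ref{upper}, for large $n$ we have $r>3$ and $80r\ln^2r\ge\ln n/\ln(4/\alpha)$. As $\ln r=O(\ln\ln n)$, this gives the left inequality.
\end{proof}

\section{Matrices of zeros and ones}

The examples of \cite{KR}, \cite{Sh} and Section 2 depend on having many independent real entries. Let $\kappa_F^{01}(n,r)$ be defined like $\kappa_F(n,r)$, but for $(0,1)$-matrices only. In place of dimensions we count zero patterns, a known method in minimum rank problems; see for instance \cite{HHMS}. R\'onyai, Babai, and Ganapathy \cite{RBG} proved that, for $m$ polynomials of degree at most $d$ in $N\le m$ variables over any field, at most $\binom{md+N}N$ subsets occur as the set of those polynomials which vanish at a point.

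\begin{theorem}
For every infinite field $F$ and all $r\ge3$,
$$\tfrac3{40}\,n^{1-\frac4{r+2}}\le\kappa_F^{01}(n,r)\le4\,n^{1-\frac1{r-1}} .$$
Moreover $(\frac1{10}-o(1))\sqrt n\le\kappa_F^{01}(n,3)\le4\sqrt n$.
\end{theorem}

\begin{proof}
Let $E$ be an $\lceil r/2\rceil$-free set of positions, and put $m=|E|$, $k=\kappa^{01}_F(n,r)$, $N=2nk$. By Proposition \ref{free}, each of the $2^m$ matrices of zeros and ones whose ones lie in $E$ has a lift of rank at most $k$. The constant terms of this lift form a matrix over $F$ of rank at most $k$, which vanishes exactly at the ones. So the $m$ entries at $E$ of a product of an $n\times k$ and a $k\times n$ matrix of variables have all $2^m$ zero patterns. If $N\le m$, then
$$2^m\le\binom{2m+N}N\le8^N(9/8)^{2m+N}=9^N(81/64)^m .$$
As $(128/81)^5>9$, we get $N\ge m/5$, and this is trivial if $N>m$. Thus $k\ge|E|/(10n)$. The set in \eqref{size} gives the first lower bound. For $r=3$ use the incidences of a projective plane of the largest prime order $q$ with $q^2+q+1\le n$. They form a $2$-free set of size $(1-o(1))n^{3/2}$.

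For the upper bound let $A$ be a $(0,1)$-matrix of tropical rank at most $r$, and put $\delta=1/(r-1)$. Equal columns can be lifted equally, so assume the columns are distinct. If there is a column of ones, set it aside at the cost of one dimension. The minimum of the rows is now the zero vector. So the family $\cZ$ of sets $\{j:a_{ij}=1\}$ is based at zero, and has height at most $r$ by Lemma \ref{sectors}.

Let $R$ be a nonempty set of columns and $\eta=|R|^{-\delta}$. Start with $X=R$, and replace $X$ by $X\cap Z$ as long as some $Z\in\cZ$ has $X\not\subseteq Z$ and $|X\cap Z|>\eta|X|$. After $r-1$ replacements we would have $|X|>1$, and $h(\cZ,X)\le1$ by \eqref{drop}. This is impossible, since two distinct columns give height at least 2. So the process stops with $|X|\ge\eta^{r-2}|R|=1/\eta$.

On this $X$ each row either consists of ones or has at most $\eta|X|$ ones. Translate the rows of the first kind to zero, and apply Proposition \ref{cut} with $L=K^X$ and $g=0$. We get a subspace of $K^X$ which carries $A$ and has dimension at most $\eta|X|+1\le2|X||R|^{-\delta}$. Begin with all the columns, remove $X$, and repeat. The direct sum of the resulting spaces shows that the Kapranov rank is at most
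$$1+2\sum_{a=1}^na^{-\delta}\le1+2(2n^{1-\delta}-1)\le4n^{1-\delta},$$
where we used $\delta\le\frac12$.
\end{proof}

Two questions remain open. We do not know whether the factor $\ln^2r$ in Theorem \ref{upper} can be removed for real matrices, as it can for $(0,1)$-matrices. Nor have we found the exact exponent of $\kappa_F(n,r)$ for any single $r\ge3$. The first case to decide is whether $\kappa_F(n,3)$ has order $\sqrt n$, that is, whether the weighted projective planes of \cite{KR} are extremal up to a constant factor.

\end{document}
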